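\documentclass[a4paper,12pt]{article}
\usepackage{amsthm,amsmath,amssymb}
\newtheorem{rema}{Remark}
\newtheorem{claim}{Claim}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{prop}{Proposition}
\newtheorem{thm}{Theorem}
\def\eps{\varepsilon}
\def\E{\mathbb{E}}
\def\P{\mathbb{P}}
\def\XX{\mathcal{X}}
\def\GG{\mathcal{G}}

\title{A series test for the limit of the $p$-contest}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the $p$-contest, $N\ge3$ points evolve in $[0,1]$: the point farthest from $p$ times their mean is repeatedly replaced by an independent copy of a random variable $\zeta$ with full support. Kennerberg and Volkov proved that for uniform $\zeta$ the surviving points converge to zero when $p<1$, and to one when $p>1$ and $N=3$.

We show that for $p<1$ they converge to zero for every $\zeta$. For $1<p<N/2$ and every $N$, we show that almost sure convergence to one is equivalent to
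$$\sum_n \P\left(\zeta>2^{-n-1}\mid\zeta\le 2^{-n}\right)^{\lfloor N/(2p)\rfloor+1}=\infty .$$
This holds for every $\zeta$ when $N/(2p)$ is not an integer, and for the remaining $p$ when $\zeta$ has no atoms and has a monotone density near zero. In particular, the uniform $p$-contest converges to one for all $p>1$ and all $N$.
\end{abstract}

\section{Introduction}
This paper continues the study of the $p$-contest of Kennerberg and Volkov~\cite{KV2}, a randomised version of the game in which players try to guess $p$ times the average guess. For $p=1$ and uniform replacements, Grinfeld, Volkov and Wade~\cite{GVW} proved convergence to a random point. More general replacements were treated in~\cite{KV1}, and Crane and Volkov~\cite{CV} proved that in the uniform case the limit has a density. These papers use the fact that the moment of inertia of the surviving points never increases.

For $p\ne1$ the best results known to us are those of~\cite{KV2}. For $p<1$, convergence to zero is proved there for uniform replacements, by a partly computer-assisted argument, and for general replacements when $p<N/(2N-2)$. For $p>1$ the limit is shown to be zero or one. It is identified for $p\ge N/2$, and for $N=3$ when the density is non-decreasing near zero. The uniform case with $N\ge4$ and $1<p<N/2$ was left open.

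We settle the case $p<1$ for all distributions (Theorem~\ref{T1}). For $p>1$ we give a necessary and sufficient condition for convergence to one, valid for all $N$ and all distributions unless $N/(2p)$ is an integer (Theorem~\ref{T2}). For the finitely many exceptional $p$ we prove a slightly weaker statement (Theorem~\ref{T3}).

Here is the model. Fix $N\ge3$ and $p>0$, and put $M=N-1$ and $\rho=N/(2p)$. A \emph{configuration} $x$ consists of $N$ points $x_1\le\dots\le x_N$ of $[0,1]$. Its \emph{core} is obtained by removing the point farthest from $p\sum x_i/N$. Thus the leftmost point is removed if
\begin{equation}\label{rule}
\textstyle\sum_i x_i>\rho(x_1+x_N),
\end{equation}
the rightmost point is removed if the opposite strict inequality holds, and a fair coin decides ties. The configuration $\XX(t+1)$ consists of the core $\XX'(t)$ of $\XX(t)$ and an \emph{arrival} $\zeta_{t+1}$. The arrivals are independent copies of $\zeta$, whose law $\nu$ always has support $[0,1]$. We put $F(x)=\nu([0,x])$, and write $\XX'(t)\to a$ if all points of the core tend to $a$.

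The points of a core $y$ are denoted by $y_1\le\dots\le y_M$. An arrival is \emph{accepted} if it changes the core. It then either replaces $y_1$ by a larger point (an \emph{up-move}) or replaces $y_M$ by a smaller point (a \emph{down-move}).

\section{The case $p<1$}
We begin with facts that hold whenever $\rho>1$. For a core $y$ with sum $S=\sum y_i$, let
$$
Q(y)=\sum_{i=1}^M y_i^2-\frac{S^2}{2\rho-1},\qquad
\ell=\frac{S-\rho y_M}{\rho-1},\qquad r=\frac{S-\rho y_1}{\rho-1},
$$
and $A(y)=[\min(\ell,y_1),\max(r,y_M)]$. Note that
\begin{equation}\label{ident}
(r-y_M)+(y_1-\ell)=\frac{y_M-y_1}{\rho-1}.
\end{equation}
With $\alpha=(2\rho-2)/(2\rho-1)$, replacing $y_M$ or $y_1$ by $z$ lowers $Q$ by, respectively,
\begin{equation}\label{gain}
\alpha(y_M-z)(z-\ell)\qquad\text{or}\qquad\alpha(z-y_1)(r-z).
\end{equation}

\begin{prop}\label{P1}
Let $\rho>1$.
\begin{itemize}
\item[(a)] The core minimises $Q$ among the $M$-point subsets of a configuration. In particular, $Q(\XX'(t))$ is non-increasing.
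\item[(b)] Arrivals outside $A(y)$ are rejected. An arrival in $A(y)$ at distance at least $u$ from its endpoints lowers $Q$ by at least $\alpha u(y_M-y_1)/2$.
\item[(c)] If the leftmost point $x_1$ of a configuration is removed, the resulting core has $\ell\ge x_1$. If an arrival $z$ causes a down-move from $y$, then $\ell\le z\le\rho y_1-(\rho-1)\ell$.
\end{itemize}
\end{prop}

\begin{proof}
(a) Let $\Sigma=\sum x_i$. After deleting $x_i$, the value of $Q$ is a quantity independent of $i$ minus $\frac{2\rho}{2\rho-1}\left(x_i-p\Sigma/N\right)^2$.

(b) The first statement follows from~\eqref{rule}. For the second, suppose $z\le(y_1+y_M)/2$; the other case is symmetric. If $\ell\le y_1$, use the first expression in~\eqref{gain}. Otherwise $r>y_M$ by~\eqref{ident}, and we use the second.

(c) In the first case $\Sigma\ge\rho(x_1+x_N)$. In the second, $S+z\le\rho(\min(y_1,z)+y_M)$. Rearranging gives the claims.
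\end{proof}

\begin{rema}
If $\mu$ is the mean of $y$, then $Q(y)=\sum(y_i-\mu)^2+\frac{NM(1-p)}{N-p}\mu^2$. For $p=1$ this is the Lyapunov function of~\cite{GVW}, and Proposition~\ref{P1}(a) is known; see~\cite[Lemma~1]{CV}. The supermartingale of~\cite{KV2} has the same shape, but with the coefficient $M^2(1-p)/(N-2)$. Changing the coefficient makes the function decrease along every trajectory.
\end{rema}

\begin{thm}\label{T1}
If $p<1$, then $\XX'(t)\to0$ a.s., for every $\zeta$ and every initial configuration. If moreover the $\nu$-measure of each subinterval of $[0,1]$ is at least a constant times its length, then $\E\max\XX'(t)=O(1/t)$.
\end{thm}

\begin{proof}
Now $2\rho-1>M$, so $Q(y)$ lies between two positive multiples of $y_M^2$. Also $\ell\le\vartheta y_M$, where $\vartheta=\max\{0,\frac{M-\rho}{\rho-1}\}<1$. By~\eqref{gain}, an arrival in the middle third of $(\vartheta y_M,y_M)$ multiplies $Q$ by at most a constant smaller than $1$. While $Q$ exceeds a fixed positive level, such an arrival has probability bounded away from zero, because $\nu$ has full support. As $Q$ never increases, $Q\to0$ a.s.

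Under the additional assumption, $V_t=Q(\XX'(t))^{1/2}$ satisfies $\E V_{t+1}\le\E V_t-c\,\E V_t^2\le \E V_t-c(\E V_t)^2$ for some $c>0$. Hence $\E V_t\le1/(ct)$.
\end{proof}

\section{The case $p>1$}
We use the following from~\cite[Theorem~2 and Section~3]{KV2}. For $p>1$, almost surely $\XX'(t)\to0$ or $\XX'(t)\to1$. The limit is a.s.\ $1$ if $p\ge N/2$, or if the initial core lies in $[1/p,1]$.

From now on $1<p<N/2$, that is, $1<\rho<N/2$. Put
$$
m=\lfloor\rho\rfloor+1,\qquad q_n=\P\left(\zeta>2^{-n-1}\mid\zeta\le2^{-n}\right),\quad n\ge0.
$$
Then $m\ge2$ and $N\ge2m-1$. The number $m$ is closely related to the ``ruling'' order statistic of~\cite{KV2}.

\begin{thm}\label{T2}
Suppose that $\rho$ is not an integer.
\begin{itemize}
\item[(a)] If $\sum q_n^m=\infty$ and $\XX'(0)$ has at least $m-1$ non-zero points, then $\XX'(t)\to1$ a.s.
\item[(b)] If $\sum q_n^m<\infty$ and $\XX(0)$ consists of independent copies of $\zeta$, then both limits $0$ and $1$ have positive probability.
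\end{itemize}
\end{thm}

\begin{thm}\label{T3}
Suppose that $\rho$ is an integer and $\zeta$ has no atoms. Then (a) remains true. So does (b), if $\zeta$ has a monotone density near zero or if $\sum q_n^{m-1}<\infty$.
\end{thm}

\begin{corollary}
Let $N\ge3$ and $p>1$. Suppose that $\zeta$ has no atoms and $F(x/2)/F(x)\not\to1$ as $x\downarrow0$; for example, $\zeta\sim U[0,1]$. If the initial points are positive, then $\XX'(t)\to1$ a.s.
\end{corollary}

\begin{rema}
The condition on $\XX'(0)$ in Theorem~\ref{T2}(a) is necessary: with fewer non-zero points the rightmost point is always removed, and the core tends to zero.

For an example of the transition, take $F(x)=\exp(-(\log\frac1x)^\kappa)$ with $0<\kappa<1$. Then $q_n$ is of order $n^{\kappa-1}$. So for each $p\in(1,N/2)$ and an independent initial sample, the limit is a.s.\ $1$ if and only if $\kappa\ge1-1/m$.

For integer $\rho$ we do not have an exact criterion for all $\zeta$. In that case $m-1$ nearly equal points can already satisfy~\eqref{rule}, so we expect the finer structure of $\nu$ to matter.
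\end{rema}

We prove statement (b) here and statement (a) in the next section. Let $m'$ be the largest integer smaller than $\rho$. Thus $m'=m-2$ if $\rho$ is an integer, and $m'=m-1$ otherwise.

\begin{proof}[Proof of (b) in Theorems~\ref{T2} and~\ref{T3}]
The limit $1$ has positive probability, since the initial points may all exceed $1/p$.

Call a configuration \emph{bad} if $x_N>0$ and $\sum x_i\ge\rho(x_1+x_N)$. Suppose that the $N$ smallest points sampled so far never form a bad configuration. Since $\rho>1$, increasing $x_N$ cannot make a configuration bad. By induction, the core then always consists of the $M$ smallest points sampled, and so it tends to zero.

Let $E_n$ be the event that at some time the $N$ smallest points form a bad configuration with $x_N\in(2^{-n-1},2^{-n}]$. Let $\beta_n$ be the probability that $N$ independent samples from $\nu(\,\cdot\mid[0,2^{-n}])$ form such a configuration. Condition on $\XX(0)\subset[0,2^{-n_0}]$. For $n\ge n_0$, the successive points falling in $[0,2^{-n}]$ are still independent samples from that conditional law. On $E_n$, for some $t$, some $N$ of the first $t$ of them form such a configuration and the others exceed $2^{-n-1}$. Hence
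$$
\P(E_n)\le\sum_{t\ge N}\binom tN q_n^{t-N}\beta_n=(1-q_n)^{-N-1}\beta_n .
$$
As $q_n\to0$, it suffices to prove $\sum\beta_n<\infty$ and then take $n_0$ large.

In a bad configuration $\rho x_N\le m'x_N+Nx_{N-m'}$. So the top $m'+1$ points exceed $2^{-n-l}$, for an integer $l=l(N,p)$. With $s_n=q_n+\dots+q_{n+l-1}$ we get $\beta_n\le 2^Ns_n^{m'+1}$. This proves Theorem~\ref{T2}(b), and the case $\sum q_n^{m-1}<\infty$ of Theorem~\ref{T3}.

Finally, let $\rho=m-1\ge2$ and let the density be monotone near zero. It must be non-increasing, since $q_n\to0$. So for large $n$ the conditional density on $(2^{-n-1},2^{-n}]$ is at most $2^{n+2}q_{n+1}$. Badness now also gives $x_N-x_{N-1}\le Nx_{N-m+1}$. Splitting according to the interval $(2^{-k-1},2^{-k}]$ containing $x_{N-m+1}$, we obtain
$$
\beta_n\le C\sum_{k\ge n}q_k\,s_n^{m-2}\,2^{n-k}q_{n+1}.
$$
By the inequality of arithmetic and geometric means, this is summable when $\sum q_n^m<\infty$.
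\end{proof}

\section{Non-convergence to zero for $p>1$}
In this section $\sum q_n^m=\infty$, and $\nu$ has no atoms if $\rho$ is an integer. Since $F(0)=\prod(1-q_n)=0$, the number of non-zero core points a.s.\ never decreases. It is convenient to let the arrivals form a Poisson process of intensity $\nu$, and to write $Y_t$ for the core. Let $h(y)$ be the probability that $Y_t\to0$ when $Y_0=y$. By Proposition~\ref{P1}(a),
$$
Q(y)<0\quad\Longrightarrow\quad h(y)=0 .
$$

The idea is as follows. On its way to zero the core passes every scale $2^{-n}$. With probability of order $q_n^m$ it picks up $m$ nearly equal points there. Such a group prevents convergence to zero with probability bounded away from zero. The difficulty is that the other points of the core, and the law $\nu$ around them, are arbitrary.

Put $R=M/(\rho-1)>1$, so that no arrival above $Ry_M$ is accepted.

\begin{claim}\label{C1}
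There is $\eps=\eps(N,p)\in(0,1/4)$ with the following properties.
\begin{itemize}
\item[(a)] If $x_{N-m+1}\ge(1-\eps)x_N>0$, then $\sum x_i-\rho(x_1+x_N)\ge\rho\eps x_N$, so the leftmost point is removed.
\item[(b)] If $Q(y)\ge0$ and $y_M>0$, then $y_1\le(1-\eps)y_M$. Moreover, either $r\ge(1+\eps)y_M$, or both $\ell\le y_1-\eps y_M$ and $y_{M-m+2}<(1-\eps)y_M$.
\end{itemize}
\end{claim}

\begin{proof}
The expression in (a) is at least $(m-\rho-m\eps)x_N+(N-m-\rho)x_1$. As $0\le x_1\le x_N$, this is at least $(\min\{m-\rho,N-2\rho\}-m\eps)x_N$, which suffices for small $\eps$.

In (b), $Q\ge0$ gives $y_1^2\le\frac{2\rho-1}{M}y_M^2$, and $2\rho-1<M$. Suppose $r<(1+\eps)y_M$. For small $\eps$, the bound on $\ell$ follows from~\eqref{ident}. The bound on $y_{M-m+2}$ follows from (a) applied to $x=(y,y_M)$, for which the expression in (a) equals $(\rho-1)(r-y_M)$.
\end{proof}

The next lemma is the heart of the argument, and is proved in the Appendix. Its constants do not depend on $\nu$.

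\begin{lemma}\label{key}
There are $D\ge1$ and $\delta_0,c_0>0$, depending only on $N$ and $p$, such that the following holds. Let $g_0\ge0$, $0<\eta\le\delta_0y_M$ and $G=g_0+D\eta$, and suppose that the initial core $y$ satisfies
$$g_0\le y_1\le y_{m-1}\le g_0+\eta,\qquad \ell\ge g_0 .$$
Then with probability at least $c_0$ one of the following happens:
\begin{itemize}
\item[(i)] the core does not converge to zero;
\item[(ii)] some down-move produces a core with at least $m$ points in $[g_0,G]$, and with fewer points above $G$ than $y$ has.
\end{itemize}
If $\nu$ has no atoms, we may add to (ii) that no arrival above $G$ is accepted up to and including that move.
\end{lemma}

Let $\theta=2^{-1/s}$, where $s=s(N,p)$ is a large integer. Define the \emph{cells} $I_j=(\theta^{j+1},\theta^j]$, and put $w_j=\nu(I_j)>0$ and $\omega_j=w_j/F(\theta^j)$. Since $q_n\le\omega_{ns}+\dots+\omega_{ns+s-1}$, we have $\sum\omega_j^m=\infty$. We first dispose of laws that decay faster than every power.

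\begin{lemma}\label{fast}
If $w_je^{\lambda j}$ is bounded for every $\lambda$, then $h(y)=0$ for every core with at least $m-1$ non-zero points.
\end{lemma}

\begin{proof}
Call $I_j$ \emph{heavy} if $Tw_j\ge1$, where $T$ is so large that the non-zero initial points lie in heavy cells. Run the process until $Q<0$ or until an arrival falls outside the heavy cells.

Call a cell \emph{useful} if it lies in $A(y)$ at distance at least $\eps y_M/2$ from its endpoints. By Claim~\ref{C1}(b), one of the non-zero points $y_M$ and $y_{M-m+2}$, say $z$, is at distance at least $\eps y_M$ from these endpoints. The cell of $z$ is heavy, and it is useful if $s$ is large. Every cell inside $[z,y_M/2]$ is useful too.

Let $\mathcal E_j$ consist of the heavy cells meeting $[\theta^j/4,\theta^j]$ and the highest heavy cell below $\theta^j/4$, if there is one. Whenever $y_M\in I_j$, some cell of $\mathcal E_j$ is useful. Also $Q\le M\theta^{2j}$ at such times, so by Proposition~\ref{P1}(b) only boundedly many arrivals fall in useful cells while $y_M\in I_j$. The expected time spent with $y_M\in I_j$ is therefore at most $C\sum_{I_i\in\mathcal E_j}1/w_i$. Each cell belongs to $\mathcal E_j$ for boundedly many heavy $I_j$. By Markov's inequality,
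$$
h(y)\le\P(Q(Y_T)\ge0)\le C\,\Phi(T),\qquad \Phi(T)=\sum_j\min\left\{Tw_j,\frac1{Tw_j}\right\}.
$$
Finally, $\int_0^u\Phi(e^v)\,dv\le\sum_j\min\{2,w_je^u\}=o(u)$ by the hypothesis. Hence $\liminf_{T\to\infty}\Phi(T)=0$.
\end{proof}

From now on assume that $w_je^{\lambda j}$ is unbounded for some $\lambda\ge1$. Call $j$ a \emph{record} if $w_je^{\lambda j}\ge w_ie^{\lambda i}$ for all $i\le j$. There are infinitely many records, and
\begin{equation}\label{rec}
\sum_{j\text{ a record}}\omega_j^m=\infty .
\end{equation}
This is clear if infinitely many records have $\omega_j>1/4$. Otherwise, let $i$ be a record with $\omega_i\le1/4$, and let $j\ge i$ precede the next record. Then $w_j\le w_ie^{i-j}$ and $F(\theta^j)\ge F(\theta^i)-2w_i\ge F(\theta^i)/2$. So $\omega_j\le2\omega_ie^{i-j}$, and~\eqref{rec} follows.

Fix a large record $j$ and write $I=I_j=(a,b]$. Below, $c$ and $C$ denote positive constants independent of $j$. Put
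$$b_i=a+D^i(b-a),\qquad Z_i=[a,b_i]\quad(0\le i\le m-1),\qquad b_*=b_{m-1}.$$
We choose $s$ so that $b_*-a\le\delta_0a$ and $a>(1-\eps)b_*$. Let $B=Hb$, with $H=H(N,p)$ so large that $b_*\le\delta_0B$, $Db_*\le B$ and $Nb_*<(\rho-m')B$. The last inequality gives:
\begin{quote}
$(\ast)$ If a core or configuration has maximum $\xi>B$ and at most $m'$ points above $b_*$, then its sum is less than $\rho\xi$. In particular, such a configuration loses its rightmost point.
\end{quote}
Since $j$ is a record, $\nu((a,RB])\le C\nu(I)$, and hence $F(RB)\le CF(b)$.

Call a core \emph{sealed} if $y_1\ge a$ and $\ell\ge a$. Let $\GG_i$ be the set of cores such that
\begin{itemize}
\item[(G1)] at most $m-1-i$ points lie above $b_i$;
\item[(G2)] the core is sealed, or has at least $m$ points in $Z_i$;
\item[(G3)] if $m-1$ points lie above $b_i$ and $y_M>B$, then $\ell\ge0$.
\end{itemize}
Call a core \emph{calm} if $y_M\le B$ or fewer than $m'$ points lie above $b_i$. In a calm core an arrival above $RB$ is rejected or, by $(\ast)$, replaces the rightmost point. If $\rho$ is not an integer, then $(\ast)$ shows that every core satisfying (G1) and (G3) is calm.

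\begin{claim}\label{C2}
Suppose that a core has a point above $b_i$, or has at least $m-1$ points in $Z_i$. Then an arrival in $I$ either increases the number of points in $Z_i$ or leaves the core sealed. If the core has at least $m$ points in $Z_i$, no arrival in $[0,b]$ decreases this number.
\end{claim}

\begin{proof}
In both situations, if the rightmost point of the configuration is removed, it lies above $b_i$ by Claim~\ref{C1}(a). Suppose instead that the leftmost point is removed. Either it lies below $a$, or the arrival lies in $Z_i$ and the new core is sealed by Proposition~\ref{P1}(c).
\end{proof}

If $\rho$ is not an integer, put $B'=RB$. If $\rho$ is an integer, let $B'\ge RB$ be minimal with $\nu((B,B'])\ge2F(B)/c_0$; it exists for large $j$. In both cases $F(B')\le CF(b)$. For integer $\rho$, call a core \emph{exposed} if it has at most $m-1$ points above $b_*$ and
$$y_M>B,\qquad\ell\ge0,\qquad B'\in A(y).$$

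\begin{claim}\label{C3}
Let $\rho$ be an integer. An exposed core has $h\le1-c_0/2$. If a core satisfying (G1) and (G3) accepts an arrival above $B'$, then either the move is a down-move, or the core is exposed before or after the move.
\end{claim}

\begin{proof}
Apply Lemma~\ref{key} with $g_0=0$ and $\eta=b_*$, so that $G\le B$. Alternative (ii) requires an arrival in $[0,B]$ before any arrival in $(B,B')$, and this has probability at most $c_0/2$.

For the second statement, note that $y_M>B$. If $m-1$ points lie above $b_i$, the core is exposed by (G3). Otherwise an up-move makes it exposed, by Proposition~\ref{P1}(c).
\end{proof}

\begin{lemma}\label{good}
There is $c_1\in(0,c_0/2]$, independent of $j$, such that $h\le1-c_1$ on every $\GG_i$.
\end{lemma}

\begin{proof}
We use downward induction on $i$. Let $y\in\GG_i$. Each case below is reduced, with probability at least $c$, to cases already settled.

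\emph{Case 1: $y$ is sealed.} We may assume $Q(y)\ge0$. By Claim~\ref{C1}(b), $y_M>b_*$, so $i\le m-2$. At least $M-(m-1)\ge m-1$ points lie in $Z_i$. Apply Lemma~\ref{key} with $g_0=a$ and $\eta=b_i-a$. Then $G=b_{i+1}$, and alternative (ii) takes the core into $\GG_{i+1}$.

In the remaining cases $y$ has at least $m$ points in $Z_i$.

\emph{Case 2: $y$ is calm.} With probability at least $c$, the next $M$ arrivals in $(a,RB]$ all lie in $I$. Meanwhile the core stays calm, and the number of points above $b_i$ does not increase. By Claim~\ref{C2} the core becomes sealed. This finishes the proof when $\rho$ is not an integer, so now let $\rho=m-1$.

\emph{Case 3: $y_M>B$, and $m-2$ points lie above $b_i$.} With probability at least $c$, the next arrival in $[0,B']$ lies in $[0,b]$. By Claim~\ref{C3}, before it comes either the core is exposed, or the only moves replace the rightmost point by points above $B'$. In the latter event that arrival removes the rightmost point by $(\ast)$, and we are in Case~2.

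\emph{Case 4: $y_M>B$, and $m-1$ points lie above $b_i$.} Then $i=0$ and $\ell\ge0$. We may assume $h(y)>1-c_0/2$. Lemma~\ref{key} with $g_0=0$ and $\eta=b_*$ then shows that (ii) has probability at least $c_0/2$. Let $\sigma$ be the first time of a down-move or of an arrival in $(a,G]$. With probability at least $c_0/2$, $\sigma$ is finite and no arrival above $G$ is accepted up to time $\sigma$.

Given this event and that the arrival at $\sigma$ lies in $(a,G]$, it lies in $I$ with probability $\nu(I)/\nu((a,G])\ge c$. So with probability at least $c$ we see either a down-move caused by an arrival in $[0,b]$, or an arrival in $I$, with only up-moves by points of $[0,a]$ beforehand. By Claim~\ref{C2} and Proposition~\ref{P1}(c), we are then in one of Cases 1--3, or in Case~4 with more points in $Z_0$. The latter can happen at most $M$ times.
\end{proof}

\begin{proof}[Proof of (a) in Theorems~\ref{T2} and~\ref{T3}]
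Suppose that $h>0$ for some core with at least $m-1$ non-zero points. By Lemma~\ref{fast}, we are in the setting of~\eqref{rec}. Let $\mathcal U=\{y:h(y)\le1-c_1\}$, and let $T$ be the hitting time of $\mathcal U$. By L\'evy's zero--one law, $h(Y_t)\to1$ a.s.\ on $\{Y_t\to0\}$. So by the Markov property there is an initial core, with at least $m-1$ non-zero points, for which
$$\pi:=\P(Y_t\to0,\ T=\infty)>0 .$$

Take a record $j$ so large that these points lie above $b$. Let $\tau$ be the first time at which an arrival in $[0,b]$ finds exactly $m-1$ core points above $b$. The number of points above $b$ can decrease only by one at a time, and only through an arrival in $[0,b]$. So with probability at least $\pi$, the time $\tau$ is finite and $\mathcal U$ is not visited before $\tau$. Given this, with probability at least $c\,\omega_j^m$, the arrival at $\tau$ and the next $m-1$ arrivals in $[0,B']$ all lie in $I$. Suppose that they do.

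After each of these $m$ arrivals, (G3) holds with $i=0$: if $m-1$ points remain above $b$, then the leftmost point was removed. Between them, an accepted arrival can only replace the rightmost point, unless the core is exposed. This follows from calmness if $\rho$ is not an integer, and from Claim~\ref{C3} otherwise. Hence (G1) and (G3) persist, and at least $m-1$ points remain in $[a,1]$. By Claim~\ref{C2}, each of the $m$ arrivals adds a point to $Z_0$ or seals the core. So by the last of them the core has been exposed or has entered $\GG_0$. In either case it has hit $\mathcal U$.

From time $\tau$ until then, the core has a point in $Z_0$. (An up-move that makes it exposed removes a point of $Z_0$ only if at least $m$ points lie there.) Therefore
$$
\P\left(T<\infty,\ Y_T\text{ has a point in }[\theta^{j+1},\theta^j]\right)\ge c\,\pi\,\omega_j^m
$$
for all large records $j$. The left-hand sides sum to at most $2M$, which contradicts~\eqref{rec}. Thus the core a.s.\ does not converge to zero, and so it converges to one.
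\end{proof}

\section{Appendix: The proof of Lemma~\ref{key}}
We define a modified process which ignores certain arrivals, and show that the true process follows it with probability at least $c_0$. All constants here depend only on $N$ and $p$.

Denote the initial core by $y^0$ and its maximum by $x_0$. We may assume $Q(y^0)\ge0$. Let $\delta>0$ be sufficiently small compared with $\eps$, and put $D=m/(m-\rho)$ and $\delta_0=\delta/D$. Then $G-g_0\le\delta x_0$ and $G<x_0$. Divide $[0,\infty)$ into \emph{bins} $\Delta_j=[e_j,e_{j+1})$, where $e_j=x_0((1+\delta)^j-1)$ for $j\ge0$. The length of $\Delta_j$ is $\delta(e_j+x_0)$.

\subsubsection*{The modified process}
An \emph{excursion} is a maximal time interval during which $y_M>x_0$. Let $\gamma$ be the last point removed by an up-move, with $\gamma=g_0$ initially. Outside excursions put $g=y_1$. During an excursion, let $g$ be the point removed by the up-move that started it. Let $k$ and $k_0$ be the indices of the bins containing $y_1$ and $\max(\gamma,G)$. Put
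$$
W_j=\max_{i\le j}\nu(\Delta_i\cap(g,\infty)),\qquad W_j=0\ \text{ for }j<0,
$$
and call $\Delta_j$ \emph{strong} if $\nu(\Delta_j)\ge W_{j-2}$. The following arrivals are \emph{allowed}:
\begin{itemize}
\item outside excursions, those in strong bins;
\item during excursions, those in strong bins $\Delta_j$ with $j>k_0$ and $\nu(\Delta_j)\ge W_{k_0}$, and also those equal to $g$.
\end{itemize}
All other arrivals are \emph{forbidden} and are ignored. (Arrivals equal to $g$ matter only if $\nu$ has atoms.) We stop when $Q<0$, or when a down-move occurs outside an excursion. Steps 1--5 concern the time before stopping.

\subsubsection*{Step 1: all core points are at least $\gamma$, and $\ell\ge g$ during excursions}
We use induction over the moves. Suppose that the first assertion has held so far, so that $\gamma$ has been non-decreasing. Consider a core $y$ in an excursion, and let $\bar y$, with sum $\bar S$, be the last earlier core whose maximum is less than $y_M$. Then $\bar y_1\ge g$. The move out of $\bar y$ was an up-move inserting some point $\xi\ge y_M$. So $\bar S+\xi\ge\rho(\bar y_1+\xi)$, and the same inequality holds with $y_M$ in place of $\xi$.

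Since then, $\bar y_2,\dots,\bar y_M$ can have been removed only by up-moves. Those removed are at most $\gamma$, hence at most every current point. Therefore $S\ge\bar S-\bar y_1+y_M$, which gives
\begin{equation}\label{dom}
\ell\ge\bar y_1\ge g .
\end{equation}
If $\gamma>g$, then $\ell>g$. Indeed, either $\bar y_1>g$, or $\bar y_2$ has been removed and all current points inserted since $\bar y$ exceed it. So an arrival equal to $g$ is accepted only if $\gamma=g$. Every other accepted arrival exceeds $\gamma$, and the induction continues.

It follows that $y_M\ge x_0$, that $k_0\le k+1$, and that $g$ is non-decreasing. In particular, a strong bin stays strong. The bins of $y^0_1,\dots,y^0_{m-1}$ are strong, and every inserted point lies in a strong bin. Hence at least $m-1$ core points lie in strong bins, and during an excursion so does $y_M$.

\subsubsection*{Step 2: $A(y)$ meets at most $L=L(N,p)$ bins}
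In the sequence $\gamma\le y_1\le\dots\le y_M$, each term is at most $R$ times the larger of $x_0$ and the preceding term. This is true initially and is preserved by every move. During an excursion, \eqref{dom} and $y_M\le R\bar y_M$ now give
$$A(y)\subset[\bar y_1,\,R^{M+2}\max(\bar y_1,x_0)].$$
Outside excursions, $A(y)$ lies below $Rx_0$. Either way it meets boundedly many bins, and their lengths are between $\delta x_0$ and $2R\delta y_M$.

\subsubsection*{Step 3: the forbidden rate}
Call $\Delta_i$ \emph{inner} if $i\ge1$ and $\Delta_{i-1}\cup\Delta_i\cup\Delta_{i+1}\subset A(y)$. Let $\psi$ be the total mass of the allowed inner bins. An arrival in such a bin lowers $Q$ by at least $\alpha\delta\eps x_0^2/2$, while $Q(y^0)\le Mx_0^2$. So the number of such arrivals is at most a constant $K$, and
\begin{equation}\label{budget}
\E\int\psi\,dt\le K .
\end{equation}

Let $\varphi$ be the rate of forbidden arrivals that the true process would accept. We claim that each bin $\Delta_j$ contributes at most $\max(\psi,W_{k+1})$ to $\varphi$.

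During an excursion such arrivals exceed $g$. So a bin with $j\le k_0$ or $\nu(\Delta_j)<W_{k_0}$ contributes at most $W_{k_0}\le W_{k+1}$. Any other contributing bin, in or outside an excursion, has $\nu(\Delta_j)<W_{j-2}$. Let the maximum defining $W_{j-2}$ be attained at $i$. If $i\le k+1$, then $W_{j-2}\le W_{k+1}$. If $i\ge k+2$, then $\Delta_i$ is allowed and inner, so $W_{j-2}\le\psi$. This proves the claim.

\subsubsection*{Step 4: during excursions, $\psi\ge W_{k+1}$}
We use the two alternatives of Claim~\ref{C1}(b). If $r\ge(1+\eps)y_M$, the bin of $y_M$ is inner and strong, and its index is at least $k+3$. So it is allowed and has mass at least $W_{k+1}$.

Otherwise $0\le\ell\le y_1-\eps y_M$, and all bins from $\Delta_{k-1}$ up to the bin of $(1-\eps/2)y_M$ are inner. It suffices to find a core point $z\le(1-\eps/2)y_M$ whose bin $\Delta_j$ satisfies
\begin{equation}\label{find}
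j>k_0,\qquad\nu(\Delta_j)\ge W_{\max(k_0,\,k-2)} .
\end{equation}
Indeed, take the heaviest bin $\Delta_i$ with $\max(k_0+1,k-1)\le i\le\max(j,k+1)$. Its mass is then at least $W_{\max(j,k+1)}$, so it is allowed, and it is inner.

Suppose first that $k\ge k_0+2$. At most $m-2$ core points are at least $(1-\eps)y_M$. So some core point below $(1-\eps)y_M$ lies in a strong bin, and it satisfies~\eqref{find}.

Suppose now that $k\le k_0+1$, so that $y_1-\gamma=O(\delta y_M)$. Then $\ell<\gamma$, whereas just after the last up-move we had $\ell\ge\gamma$. So there have been down-moves since then. None of them inserted $g$, as otherwise $y_1=g\le\ell$. Hence every point they inserted satisfies~\eqref{find}. If $y_1$ is one of these points, take $z=y_1$. If not, the minimum has not changed since the last up-move. By Proposition~\ref{P1}(c), the first of these down-moves then inserted a point $z\le\gamma+\rho(y_1-\gamma)\le(1-\eps/2)y_M$. This point is still in the core.

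\subsubsection*{Step 5: $\E\int\varphi\,dt$ is bounded}
By Steps 2--4, $\varphi\le L\psi$ during excursions. Outside excursions $W_{k+1}\le\nu((y_1,e_{k+2}))$, and the argument of Step~3 gives
$$
\varphi\le L\psi+\sum_j\nu(\Delta_j)\,\mathbf 1\left\{\nu(\Delta_j)<\nu((y_1,e_{k+2}))\right\}.
$$
Here both $j$ and $k$ range over a fixed set of at most $L$ values.

Fix $j$ and $k$ with $\nu(\Delta_j)>0$ for which the indicator can equal $1$, and let $x^*=\sup\{x:\nu([x,e_{k+2}))\ge\nu(\Delta_j)\}$. When the indicator equals $1$, we have $y_1<x^*$. Arrivals in $[x^*,e_{k+2})$ are then allowed and accepted, and their rate is at least $\nu(\Delta_j)$. They lie below $x_0$, so they stay in the core until $\gamma\ge x^*$, after which $y_1\ge x^*$ for ever. There are therefore at most $N$ of them. So the indicator equals $1$ for an expected time at most $N/\nu(\Delta_j)$. With~\eqref{budget} this gives
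$$\E\int\varphi\,dt\le LK+L^2N .$$

Construct the true process by reading the allowed and the forbidden arrivals from two independent Poisson processes. It agrees with the modified process until the latter stops with probability
$$\E\exp\Big(-\int\varphi\,dt\Big)\ge e^{-LK-L^2N}=:c_0,$$
by Jensen's inequality. If the modified process never stops, then $y_M\ge x_0$ for ever and (i) holds. If it stops with $Q<0$, then (i) holds too.

\subsubsection*{Step 6: the final down-move}
It remains to verify (ii) when the process stops by a down-move. Let $y$ be the core before that move, so $y_M=x_0$, and let $z$ be the arrival. Call the points $y^0_m,\dots,y^0_M$ \emph{old}. Every initial point that has gone is at most $\gamma$, hence at most every point of $y$. In particular $S\ge\sum y_i^0$, so $z\ge\ell\ge g_0$.

Let $v_1,\dots,v_{m-1}$ be the $m-1$ largest points of $y$ that are not old, and let $v_m=z$. Put $v=\max v_i$ and $u=\min(y_1,z)$. The remaining points of $y$ have sum at least that of all the old points. So the down-move and the hypotheses on $y^0$ give, respectively,
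$$
\sum_{i=m}^My^0_i+\sum_{i=1}^mv_i\le\rho(u+x_0),\qquad
\sum_{i=m}^My^0_i+(m-1)(g_0+\eta)\ge\rho x_0+(\rho-1)g_0 .
$$
Subtracting, and using $g_0\le u\le v_i\le v$ and $m-1\le\rho<m$, we obtain
$$
(m-1)\eta\ge\sum_{i=1}^m(v_i-g_0)-\rho(u-g_0)\ge(m-\rho)(v-g_0).
$$
Hence $v\le G$. The new core thus contains the $m$ points $v_i\in[g_0,G]$. Its points above $G$ are all old, and $x_0$ has been removed. This is (ii).

Finally, suppose that $\nu$ has no atoms, so that a.s.\ no arrival equals $g$. Once an arrival above $G$ has been accepted, the core always has a point above $G$ that is not old. Indeed, an up-move replaces a point by a larger one, and a down-move in an excursion inserts a point above $G$. This is incompatible with $v\le G$, and the last assertion of the lemma follows. \qed

\end{document}
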